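\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sym}{\mathbb S}
\newcommand{\CB}{C_{B,p}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[1]

\title{The exact $L^p$ Bogovski\u{\i} constant\\ of every Lipschitz domain for large $p$}
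\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every bounded connected Lipschitz domain in $\R^n$, the optimal constant
for the divergence equation in $W^{1,p}_0$ equals $(1+(p-1)^2)/2$, in the
squared-norm convention, for all sufficiently large $p$. For convex domains
the threshold exponent is comparable to the ratio of diameter to inradius.
Thus balls remain minimisers for large $p$, but the rigidity known at $p=2$
is lost.
\end{abstract}

\section{Introduction}

Bogovski\u{\i}'s solution of $\diver v=f$ with zero boundary
values~\cite{Bo} is a basic tool in the $L^p$ theory of incompressible flow.
The equation is solvable for all $1<p<\infty$ on Lipschitz domains and, by
Acosta, Dur\'an and Muschietti~\cite{ADM}, on John domains. Its optimal
constant is rarely known. For $p=2$, exact values are available for balls
and a few planar shapes~\cite{CD,GGS}; the square and the other regular
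polygons have only just been treated by Liu~\cite{Liu}. Gazzola, Grunau and
Sperone~\cite{GGS} showed that balls minimise the $L^2$ constant, and
Wheeler~\cite{Wh} showed that no other Lipschitz domain does. For $p\ne2$ we
know of no bounded domain for which the constant has been computed, and of
no identification of a minimiser. We address both questions for large $p$.

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain, let $2\leq p<\infty$,
and write $L^p_0(\Omega)$ for the real functions in $L^p(\Omega)$ with mean
zero. Keeping the Frobenius norm and the squares used in~\cite{GGS,Wh}, put
\begin{equation}\label{eq:definition}
 \CB(\Omega)=
 \sup_{0\ne f\in L^p_0(\Omega)}\;
 \inf_{\substack{v\in W^{1,p}_0(\Omega;\R^n)\\\diver v=f}}
 \frac{\|\nabla v\|_p^2}{\|f\|_p^2},
 \qquad
 \gamma_p=\Bigl(\frac{1+(p-1)^2}{2}\Bigr)^{1/2}.
\end{equation}
The number $\gamma_p$ is familiar from the whole plane. Boros,
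Sz\'ekelyhidi and Volberg~\cite{BSV} computed the norms of quadratic
perturbations of second-order Riesz transforms, and their laminates show
that the constant in $\|D^2u\|_p\leq C\|\Delta u\|_p$ on $\R^2$ is at least
$\gamma_p$. Equality follows from Minkowski's inequality and the recent
sharp bounds for the Beurling--Ahlfors transform; see Guerra~\cite{Gu} and
the solution of Iwaniec's conjecture by Agazzi et al.~\cite{AAB}. These
results do not produce solutions of the divergence equation that vanish on
a boundary. At $p=2$ that requirement raises the constant from
$\gamma_2^2=1$ to at least $n$.

For large $p$ the boundary condition turns out to cost nothing. The reason
is a remainder term. We show that, in every dimension, the deficit in
$\|D^2u\|_p^p\leq\gamma_p^p\|\Delta u\|_p^p$ on the unit torus is at least
$(p\|\Delta u\|_{2n}/10)^p$, while adding a matrix field bounded by $a$ to
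$D^2u$ costs at most $(Ca)^p$. On a Whitney cube, the correction needed to
achieve zero boundary values is such a bounded field. It is controlled by
local averages of $f$, without a factor $p$, and so the remainder absorbs it.
The torus estimate is proved with a version of Burkholder's function on
symmetric $n\times n$ matrices and a slightly nonlinear heat flow.

The geometry enters only through the best constant $\Lambda_p(\Omega)\in(0,\infty]$
in the improved Poincar\'e inequality
\begin{equation}\label{eq:poincare}
 \inf_{c\in\R}\|\pi-c\|_{p'}\leq\Lambda_p(\Omega)\,\|d\,\nabla\pi\|_{p'},
 \qquad d=\dist(\cdot,\partial\Omega),\quad p'=\frac p{p-1},
\end{equation}
for bounded, locally Lipschitz functions $\pi$ on $\Omega$. We can now state
the result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected Lipschitz domain,
or more generally a bounded John domain. There is $p_0(\Omega)\in[2,\infty)$
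such that
\begin{equation}\label{eq:exact}
 \CB(\Omega)=\frac{1+(p-1)^2}{2}\qquad\text{for every }p>p_0(\Omega).
\end{equation}
If $\Omega$ is convex, the least such $p_0(\Omega)$ is comparable to the ratio
of diameter to inradius, with constants depending only on $n$.

For an arbitrary bounded domain one has $\CB(\Omega)\geq\gamma_p^2$ for all
$p>2$. Moreover, there is $K=K(n)$ such that, for $p\geq K$,
\begin{equation}\label{eq:criterion}
 \Lambda_p(\Omega)\leq\frac pK
 \quad\Longrightarrow\quad \CB(\Omega)=\gamma_p^2
 \quad\Longrightarrow\quad \Lambda_p(\Omega)\leq p.
\end{equation}
\end{theorem}

For large $p$, therefore, the minimum of $\CB$ over all bounded domains is
$\gamma_p^2$, and~\eqref{eq:criterion} describes the minimisers up to the
factor $K$. We make no attempt to optimise $K$, and we do not determine
$\CB(\Omega)$ below the threshold.

Throughout, $c$, $C$ and implied constants depend only on $n$, unless stated
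otherwise. In Sections~\ref{sec:function} and~\ref{sec:flow}, $p$ is
sufficiently large in terms of $n$, and
\[
 q=p-1,\qquad \kappa=q^{-2}.
\]

\section{A Burkholder function for Hessians}\label{sec:function}

Let $\Sym$ be the space of real symmetric $n\times n$ matrices. A prime on a
function of $X\in\Sym$ denotes its derivative. For $X$ with eigenvalues
$\lambda_1\geq\dots\geq\lambda_n$, write
\[
 z=\tr X,\qquad \mu=\sum_{1<j<n}\lambda_j,\qquad
 \delta=\Bigl(\sum_{1<j<n}\lambda_j^2\Bigr)^{1/2}.
\]
When $\lambda_1$ and $\lambda_n$ are simple, $P_1$ and $P_n$ denote their
eigenprojections. In the plane, $\mu=\delta=0$ and Burkholder's function
is built from $z$ and $\lambda_1-\lambda_2$. We first construct a substitute
for the second quantity.

\begin{lemma}\label{lem:gauge}
There are $\eta,z_0,\delta_1\in(0,1)$ and smooth, positively $1$-homogeneous
functions $m$ and $N$ on $\Sym\setminus\{0\}$ with the following properties.
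The function $m$ is odd, $N$ is even, and $0.9\leq N/(\sqrt2|X|)\leq1.1$.
If $|X|=1$, $|z|\leq z_0$ and $R=N'(X)$, then for all $\xi\in\R^n$ and
$Y\in\Sym$,
\begin{gather}
 N^2=2|X|^2-z^2+2zm+\eta m^2,\label{eq:N}\\
 |\xi|^2-|R\xi|^2\geq c\delta^2|\xi|^2,\label{eq:contraction}\\
 N''[Y,Y]\geq c|Y|^2-C(\tr Y)^2-C(R:Y)^2.\label{eq:convex}
\end{gather}
If also $\delta\leq3\delta_1$, then $\lambda_1\geq\frac12$,
$\lambda_n\leq-\frac12$, $\delta\leq\frac14$ and $m=\mu$. In an eigenbasis of
$X$ the matrix $R$ is then diagonal, and
\begin{gather}
 N^2=(\lambda_1-\lambda_n)^2+2\delta^2+(1+\eta)\mu^2,\label{eq:Nnear}\\
 R_{11}=-R_{nn}=\frac{\lambda_1-\lambda_n}{N},\qquad
 |R_{jj}|\leq\min\{C\delta,\tfrac12\}\quad(1<j<n),\label{eq:Rnear}\\
 N''[Y,Y]\geq c|Y^\circ|^2-C\delta^2|Y|^2,\qquad
 |N''[Y,\cdot\,]|\leq C(|Y^\circ|+\delta|Y|),\label{eq:convexnear}
\end{gather}
where $Y^\circ$ is $Y$ with the entries $Y_{11}$ and $Y_{nn}$ set to zero.
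\end{lemma}

\begin{proof}
First suppose that $|X|=1$ and that $|z|$ and $\delta$ are small. Then
$\lambda_1$ and $-\lambda_n$ are close to $1/\sqrt2$, so
$M=X-\lambda_1P_1-\lambda_nP_n$ depends smoothly on $X$, with $|M|=\delta$ and
$\tr M=\mu$. Take $m=\mu$ and any $\eta\in[0,1]$. Formula~\eqref{eq:N}
becomes~\eqref{eq:Nnear}, whence
\[
 NR=(\lambda_1-\lambda_n)(P_1-P_n)+2M+(1+\eta)\mu(I-P_1-P_n).
\]
This gives~\eqref{eq:Rnear} and~\eqref{eq:contraction}. Where $M=0$,
\[
 N''[Y,Y]=\sum_{j\ne1}\frac{2Y_{1j}^2}{\lambda_1-\lambda_j}
 +\sum_{j\ne n}\frac{2Y_{nj}^2}{\lambda_j-\lambda_n}
 +\frac{2|\widehat Y|^2+(1+\eta)(\tr\widehat Y)^2}{\lambda_1-\lambda_n},
\]
with $\widehat Y=(Y_{ij})_{1<i,j<n}$. This is a positive definite form in
$Y^\circ$. In general $N''(X)=N''(X-M)+O(\delta)$, and~\eqref{eq:Nnear} shows
that the restriction of $N''(X)$ to the span of $P_1,P_n$ is $O(\delta^2)$.
Hence~\eqref{eq:convexnear} holds. Fix $\delta_1$ so that all this is valid
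for $|z|,\delta\leq4\delta_1$, uniformly in $\eta$.

For $z=0$ and $|X|=1$, the operator norm of $2X+\mu I$ equals
$\lambda_1-\lambda_n\leq\sqrt{2(1-\delta^2)}$. Choose a smooth odd function
$m$ on the unit sphere, equal to $\mu$ near the set $|z|,\delta\leq3\delta_1$,
and so close to $\mu$ that $2X+mI$ has operator norm less than $\sqrt2$ on the
compact set $z=0$, $\delta\geq2\delta_1$. Extend it homogeneously, and define
$N$ near $z=0$ by~\eqref{eq:N}. When $\eta=z=0$ and $|X|=1$ we have
$R=(2X+mI)/\sqrt2$, so $R$ is a strict contraction on that compact set.
For $\eta=0$ we also have $N=\sqrt2|X|$ on trace-free matrices. Thus $N''$
is positive definite on $\{\tr Y=R:Y=0\}$, which is~\eqref{eq:convex}.
By compactness, both properties persist for small $\eta$ and $|z|$. Finally,
interpolate between $N$ and $\sqrt2|X|$ outside a thin cone around $z=0$.
\end{proof}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac14]$
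and $\chi=0$ on $[\frac12,\infty)$, and put $\psi=1-\chi$. Let $\delta_0>0$ be
a small absolute constant, to be chosen in the next proof. For $a>0$ define
\begin{gather*}
 \tilde m=m\,\chi\Bigl(\frac{|m|}{\delta_0|X|}\Bigr)\psi\Bigl(\frac{|X|}a\Bigr),
 \qquad w=N\psi\Bigl(\frac{|X|}a\Bigr),\qquad \zeta=z+\kappa\tilde m,\\
 s=|\zeta|+w+a,\qquad t=\frac{q|\zeta|}{s}.
\end{gather*}
The functions $\tilde m$, $w$ and $\zeta$ are smooth on $\Sym$. Set
\begin{equation}\label{eq:U}
 U(X)=\begin{cases}
 s^{p-1}(s-p|\zeta|),&t\leq1,\\
 -q^q|\zeta|^p,&t\geq1.
 \end{cases}
\end{equation}
The first line is Burkholder's function~\cite{Bu} in the variables
$(\zeta,w+a)$. The two lines agree to first order at $t=1$, and
$U\in C^{1,1}_{\mathrm{loc}}(\Sym)$. Also $U\leq s^p$, and $U$ is even in $X$
and $p$-homogeneous in $(X,a)$.

\begin{lemma}\label{lem:majorant}
There is $L_p\in(0,1]$ such that, for all $X\in\Sym$ and $a>0$,
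\[
 \Bigl(|X|+\frac a3\Bigr)^p-\gamma_p^p|z|^p
 +\frac14\gamma_p^p|z|^p\,\mathbf 1_{\{q|z|\geq4(|X|+a)\}}
 \leq L_pU(X)+(Ca)^p.
\]
\end{lemma}

\begin{proof}
Normalise $w+a=1$, and put
\[
 u=q|\zeta|,\quad v=q|z|,\quad \tau=u^p,\quad
 x=\sqrt2|X|+\frac a2,\quad E=1+\kappa,\quad
 V=\Bigl(\frac{x^2}E\Bigr)^{p/2}-v^p.
\]
Considering $|X|\geq a$ and $|X|\leq a$ separately, we find $|X|\leq1$ and
$x\leq1.92$. Also $|u-v|\leq|\tilde m|/q\leq\delta_0|X|/q$. Since
$w\leq1.6|X|$, the indicator vanishes unless $u\geq2$. The first two terms in
the lemma have sum at most $(E/2)^{p/2}V$, because $\gamma_p^2z^2=Ev^2/2$.

Regard $\Psi=p(q/p)^qU$ as a function of $\tau$. For $u\leq q/(q-1)$,
\[
 \Psi=p\Bigl(\frac{q+u}p\Bigr)^q(1-u),\qquad
 \frac{d\Psi}{d\tau}=-\Bigl(\frac{1+q/u}{p}\Bigr)^{q-1},
\]
and $\Psi=-(q/p)^{q-1}\tau$ for larger $u$. Thus $\Psi$ is convex, with value
$0$ and slope $-1$ at $\tau=1$. As $p\to\infty$, its second derivative tends
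to $\tau^{-2}$ uniformly on $[\frac12,2]$. Consequently
\begin{equation}\label{eq:Psi}
 \Psi\geq1-\tau+c_0\min\{|1-\tau|,|1-\tau|^2\}
\end{equation}
with an absolute constant $c_0>0$. We take $L_p=(E/2)^{p/2}p(q/p)^q/E$.

If $u\geq2$, then $v^p\geq0.9\tau$ for small $\delta_0$, and
\[
 V+\tfrac14v^p\leq(0.96^p-0.675)\tau\leq-\tfrac12\tau\leq\Psi/E,
\]
as required. If $u<2$ and $|X|\leq a$, then $|U|\leq(Ca)^p$ and the claim is
immediate. It remains to prove $EV\leq\Psi$ when $u<2$ and $|X|\geq a$.

In this case $w=N$, $|X|\geq\frac13$ and $|z|\leq3/q$, so~\eqref{eq:N} applies.
Since $1-N^2=2Na+a^2$,
\[
 x^2\leq1+2|X|^2-N^2
 =1+Ev^2-u^2-\bigl[\eta m^2+2z(m-\tilde m)-\kappa\tilde m^2\bigr].
\]
We have $\tilde m=m$ unless $|m|\geq\delta_0/12$. For large $p$ the bracket is
therefore at least $\sigma=\eta\tilde m^2/2$. If $u\leq\frac12$, it follows that
$x^2\leq1+C/p$, so $EV\leq C$, whereas $\Psi\geq p/(2e)$.

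Let $\frac12\leq u<2$ and $b=(1-\sigma-u^2)/E$. Then
\[
 V\leq\frac p2\int_0^b(v^2+\theta)^{p/2-1}\,d\theta
 =\Theta\bigl[(u^2+b)^{p/2}-u^p\bigr]
 \leq\frac\Theta E\bigl[(1-\sigma)^{p/2}-\tau\bigr],
\]
where $|\Theta-1|\leq C_0|\tilde m|$ with $C_0$ absolute. Indeed,
$u^2+\theta\geq\frac14$ on the interval of integration and
$|v^2-u^2|\leq5|\tilde m|/q$. The last step is convexity, since
$u^2+b=E^{-1}(1-\sigma)+(1-E^{-1})u^2$. For small $\delta_0$ we obtain
\begin{align*}
 EV&\leq1-\tau+C_0|\tilde m|\,|1-\tau|-\tfrac12\bigl(1-e^{-p\eta\tilde m^2/4}\bigr)\\
 &\leq\Psi+\frac{C_0^2}{4c_0}\tilde m^2-\tfrac12\bigl(1-e^{-p\eta\tilde m^2/4}\bigr),
\end{align*}
using~\eqref{eq:Psi} and $C_0\delta_0\leq c_0$. If also $C_0^2\delta_0^2\leq c_0$,
the last line is at most $\Psi$ for large $p$.
\end{proof}

\section{Monotonicity and a remainder estimate}\label{sec:flow}

Heat flow has been used to bound second-order Riesz transforms by Nazarov
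and Volberg~\cite{NV}, and to prove quasiconvexity by Bruno and
Pasqualotto~\cite{BP}. We use the equation $\partial_\tau\phi=F(D^2\phi)$, where
\[
 F=\zeta\bigl(1+\eps\chi(t)\bigr).
\]
The small parameter $\eps>0$ will keep the dissipation of $U$ nondegenerate
at $t=1$. The function $F$ is smooth and odd. For $\zeta\geq0$,
\begin{equation}\label{eq:dF}
 dF=h\,d\zeta-\frac{\eps t^2\chi'(t)}q\,ds,
 \qquad h=1+\eps\bigl(t\chi(t)\bigr)'.
\end{equation}
Hence $|F'-I|\leq C(\eps+1/p)$ on $\Sym$, with $C$ independent of $\eps$ and $a$.
We fix $\eps=\eps(n)$ small enough for~\eqref{eq:discriminant} and for the
contraction argument in Proposition~\ref{prop:remainder}. All other constants
may depend on it.

For a smooth function $\phi$, put $X=D^2\phi$ and $T=D^3\phi$. Functions on
$\Sym$ are now evaluated at $X(x)$, and $\nabla$, $\partial_k$ and $\diver$ refer
to $x$. For a locally Lipschitz map $\alpha:\Sym\to\Sym$, let
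\[
 \cN[\alpha]=\sum_k\partial_k\alpha:\partial_kX-\diver\alpha\cdot\nabla z.
\]
Since $\Delta X=D^2z$, this expression has mean zero whenever $X$ is periodic.

\begin{lemma}\label{lem:dissipation}
There is a locally Lipschitz map $\alpha:\Sym\to\Sym$ such that, for every
smooth $\phi$,
\[
 \cQ:=-\diver U'\cdot\nabla F+\cN[\alpha]\geq-(Ca)^{p-2}|T|^2
 \qquad\text{almost everywhere}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the map $\alpha$.}
For $\zeta\geq0$, regard $F$ and
\[
 \Phi=s^p,\qquad G=\Phi-\zeta\Phi',\qquad A=(1+\eps)\Phi'-F\Phi''
\]
as functions of $(\zeta,w)$, with primes on $\Phi$ denoting derivatives in $s$.
Thus $U=G$ for $t\leq1$. Put $\nu_1=1$, $\nu_n=-1$ and, for $k\in\{1,n\}$,
\begin{gather*}
 l_k=\tfrac12(\zeta+\nu_kw),\qquad D_k=\partial_\zeta+\nu_k\partial_w,\\
 H_k=A+G_wD_kF,\qquad J_k=\frac{G_\zeta D_kF}{l_k}+\nu_kD_kA.
\end{gather*}
To functions $b_1,b_n$ of $(\zeta,w)$ we associate
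\begin{equation}\label{eq:residuals}
 \rho_k=\frac{\nu_kD_k\bigl(w(b_1-b_n)\bigr)+2H_k}{w},\qquad
 \rho_k^*=D_kb_k+\frac{b_k+\nu_kH_k}{l_k}-\kappa J_k.
\end{equation}
On the set $\zeta\geq0$, $t\leq2$, $w\geq a/2$, determine $b_1,b_n$ by
\begin{equation}\label{eq:transport}
 \rho_n=\rho_n^*=0,\qquad
 b_1=-b_n=-\frac{2(1+\eps)\Phi}{w}\quad\text{on }\zeta=0.
\end{equation}
These equations prescribe the $D_n$-derivatives of $B=w(b_1-b_n)$ and of
$l_nb_n$. They are solved by integration along the lines $s=\text{const}$.

On $\zeta=0$ we also have $\rho_1=\rho_1^*=0$. Indeed, there
$G_\zeta=A_\zeta=0$, $H_k=2(1+\eps)\Phi'$ and $B_w=-2H_k$. Hence
$w\rho_k=\nu_kB_\zeta$, so $\rho_n=0$ gives $\rho_1=0$ and
$\partial_\zeta b_1=\partial_\zeta b_n$. Each term of $\rho_k^*$ is then
independent of $k$.

For $\zeta\geq0$ define
\begin{gather*}
 \alpha_1=\chi\Bigl(\frac{\delta}{4\delta_1|X|}\Bigr)
 \psi\Bigl(\frac{|X|}{2a}\Bigr)(b_1P_1+b_nP_n),\qquad
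 \alpha_2=p^{-2}s^{p-2}(t^{p-2}-1)_+\,X,\\
 \alpha=\chi\Bigl(\frac{t-1}{2\eps}\Bigr)(Aw'+\alpha_1)+\alpha_2.
\end{gather*}
The term $\alpha_1$ contributes only where $|X|\geq a/2$, $|z|\leq C|X|/p$ and
$\delta\leq2\delta_1|X|$, so it is well defined. On $\zeta=0$ the map $\alpha$ is
odd, because $b_1=-b_n$ there and $P_1(-X)=P_n(X)$. Its odd extension to
$\Sym$ is therefore locally Lipschitz.

By symmetry it suffices to treat $\zeta\geq0$. The gradients of two Lipschitz
functions agree almost everywhere on the set where the functions agree, so
we may compute separately with the smooth formulas valid for $t\leq1$ and for
$t\geq1$. By homogeneity, assume $\max\{|X|,a\}=1$ at the point considered.
Then $c\leq s\leq C$, and the first two derivatives of $w$ and $\tilde m$ are
bounded. For $t\leq2$, derivatives of any fixed order $j$ in $(\zeta,w)$ satisfy
\begin{equation}\label{eq:sizes}
\begin{gathered}
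 |\partial^jF|\leq Cp^{j-1},\qquad
 |\partial^jA|+|\partial^jH_k|\leq Cp^{j+1}s^{p-2},\\
 |\partial^jG|+\kappa|\partial^jJ_k|+|\partial^jb_k|\leq Cp^js^{p-2},
\end{gathered}
\end{equation}
where $J_k$ and $b_k$ are considered for $w\geq a/2$. The bound on $b_k$ holds
because the integration in~\eqref{eq:transport} is over a length $O(1/p)$.
As $\rho_1$ and $\rho_1^*$ vanish on $\zeta=0$, integrating their derivatives
along $s=\text{const}$ gives
\begin{equation}\label{eq:rho1}
 |\rho_1|+|\rho_1^*|\leq Cpt\,s^{p-2}.
\end{equation}
Write $\xi=\nabla\zeta$ and $\omega=\nabla w$, so that
$\nabla z=\xi-\kappa\nabla\tilde m$.

\smallskip\noindent
\emph{Step 2: the regions $t\geq1$ and $|X|\leq a$.}
For $t\geq1$ we have $F=\zeta$ and, with $Z=I+\kappa\tilde m'$,
\[
 -\diver U'\cdot\xi
 =p(ts)^{p-2}\bigl[q^2Z\xi\cdot\xi+q\zeta\diver Z\cdot\xi\bigr]
 \geq(ts)^{p-2}\bigl[\tfrac12p^3|\xi|^2-C|\xi||T|\bigr].
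\]
Since $\cN[X]=|T|^2-|\nabla z|^2$ and $\nabla(ts)=q\xi$, we also have
\[
 \cN[\alpha_2]\geq(ts)^{p-2}\bigl[\tfrac12p^{-2}|T|^2-C|\xi||T|\bigr]
 -Cs^{p-2}|T|^2.
\]
Adding these gives
\begin{equation}\label{eq:outer}
 -\diver U'\cdot\nabla F+\cN[\alpha_2]
 \geq\tfrac14(ts)^{p-2}\bigl[p^3|\xi|^2+p^{-2}|T|^2\bigr]-Cs^{p-2}|T|^2.
\end{equation}
By~\eqref{eq:sizes}, $|\cN[\alpha-\alpha_2]|\leq Cp^2s^{p-2}|T|^2$. For
$t\geq1+\eps/2$ the factor $t^{p-2}$ is exponentially large, and so $\cQ\geq0$.
For $t\leq1+\eps/2$ and $|X|\leq a=1$, the bound $\cQ\geq-C^{p-2}|T|^2$ follows
from~\eqref{eq:sizes} and~\eqref{eq:outer}.

From now on $|X|=1\geq a$ and $t\leq1+\eps/2$, and we prove $\cQ\geq0$. Here
$|z|\leq C/p$ and $w=N$, so Lemma~\ref{lem:gauge} applies. Put
$\Sigma=\sum_kN''[\partial_kX,\partial_kX]$. Then
\begin{gather}
 \cN[AR]=\nabla A\cdot(\omega-R\nabla z)+A\Sigma-A\diver R\cdot\nabla z,
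 \label{eq:NAR}\\
 \nabla A=\Phi''(g\nabla s-\nabla F),\qquad g=1+\eps-(p-2)F/s.\label{eq:gradA}
\end{gather}
Since $qF/s=t(1+\eps\chi(t))\leq1+\eps/2$, we have $g\geq\eps/2$ and
$A\geq\eps\Phi'/2$. Moreover,
\begin{equation}\label{eq:crude}
 |\cN[\alpha_1]|\leq Cs^{p-2}\bigl(p(|\xi|+|\omega|)|T|+|T|^2\bigr).
\end{equation}
For $1\leq t\leq1+\eps/2$, these facts and~\eqref{eq:convex} yield
\begin{align*}
 s^{2-p}\cN[AR+\alpha_1]
 &\geq cp^2|\omega|^2+cp|T|^2-C\bigl(p^2|\xi|^2+p|\omega||T|+|T|^2\bigr)\\
 &\geq\tfrac12cp|T|^2-Cp^2|\xi|^2.
\end{align*}
Together with~\eqref{eq:outer}, this gives $\cQ\geq0$.

\smallskip\noindent
\emph{Step 3: the leading term for $t\leq1$.}
Put
\[
 y=\xi+R\xi,\qquad r=\omega-R\xi,\qquad
 \cG=|\xi|^2-|R\xi|^2+t|y|^2+|r|^2,
\]
so that $\nabla s=y+r$. From $U'=G_\zeta Z+G_wR$ and~\eqref{eq:NAR} we get
$\cQ=S+A\Sigma+\cL$, where
\begin{align*}
 S&=-(\nabla G_\zeta+R\nabla G_w)\cdot\nabla F+\nabla A\cdot r,\\
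 \cL&=-\diver R\cdot(G_w\nabla F+A\nabla z)+\cN[\alpha_1]\\
 &\quad-\kappa(\tilde m'\nabla G_\zeta+G_\zeta\diver\tilde m')\cdot\nabla F
 +\kappa\nabla A\cdot R\nabla\tilde m.
\end{align*}
Let $\vartheta=\zeta\Phi'''/\Phi''=t-t/q$. Then
\[
 \nabla G_\zeta=-\Phi''(\xi+\vartheta\nabla s),\qquad
 \nabla G_w=\Phi''\bigl((1-\vartheta)\nabla s-\xi\bigr).
\]
Using~\eqref{eq:gradA}, \eqref{eq:dF} and $2y\cdot\xi=|y|^2+|\xi|^2-|R\xi|^2$,
we find
\begin{align*}
 S/\Phi''
 &=\bigl[2y-(1-\vartheta)(I+R)\nabla s\bigr]\cdot\nabla F+g\nabla s\cdot r\\
 &=h(|\xi|^2-|R\xi|^2)+ht|y|^2+\bigl(g-h(1-t)\bigr)y\cdot r+g|r|^2\\
 &\qquad+O(t/p)\bigl(|y|^2+|r|^2\bigr).
\end{align*}
Here
\[
 g-h(1-t)=\eps\bigl[1-t\chi-(1-t)(t\chi)'\bigr]+O(t/p),
\]
and the bracket vanishes at $t=0$. As $h\geq\frac12$ and $g\geq\eps/2$, we obtain
\begin{equation}\label{eq:discriminant}
 \bigl(g-h(1-t)\bigr)^2\leq C_1\eps^2t^2\leq htg
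\end{equation}
for small $\eps$ and $p\geq1/\eps$, with $C_1$ absolute. It follows that
$S\geq cp^2s^{p-2}\cG$.

It now suffices to find a tensor $T^\circ$ such that
\begin{equation}\label{eq:goal}
 \Sigma\geq c|T^\circ|^2-C\cG,\qquad
 |\cL|\leq Cs^{p-2}\bigl(p\cG+p\sqrt{\cG}\,|T^\circ|+|T^\circ|^2\bigr).
\end{equation}
Indeed, $A$ is comparable to $ps^{p-2}$, so the first bound gives
$S+A\Sigma\geq cs^{p-2}(p^2\cG+p|T^\circ|^2)$. This dominates $|\cL|$ for large $p$.

Fix a small $\delta_2\in(0,\delta_1)$, depending only on $n$, such that
$\tilde m=\mu$ where $\delta\leq\delta_2$. If $\delta\geq\delta_2$,
then~\eqref{eq:contraction} gives $|\xi|^2+|\omega|^2\leq C\cG$. In that
case~\eqref{eq:goal} holds with $T^\circ=T$, by~\eqref{eq:convex},
\eqref{eq:sizes} and~\eqref{eq:crude}.

\smallskip\noindent
\emph{Step 4: cancellation for $t\leq1$ and $\delta<\delta_2$.}
Use an eigenbasis $(e_j)$ of $X$ at the point considered, and let $T^\circ$ be
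$T$ with $T_{111}$ and $T_{nnn}$ set to zero. In this step $k\in\{1,n\}$, and
$\bar k$ is the other element of $\{1,n\}$. We have $|\nabla\mu|\leq C|T^\circ|$
and $T_{kkk}=\xi_k+O(|T^\circ|)$. Hence~\eqref{eq:contraction}
and~\eqref{eq:Rnear} give
\begin{equation}\label{eq:controlled}
 \delta|\xi|+\sqrt t\,|\xi_1|+\sum_{1<j<n}|\xi_j|+|r|\leq C\sqrt{\cG},
 \qquad \delta|T|\leq C\bigl(\sqrt{\cG}+\delta|T^\circ|\bigr).
\end{equation}
By the symmetry of $T$, each entry of $T^\circ$ occurs in some
$(\partial_jX)^\circ$. The first bound in~\eqref{eq:goal} thus follows
from~\eqref{eq:convexnear}, if $\delta_2$ is small enough. Similarly,
\[
 |\nabla R|\leq C\bigl(|T^\circ|+\sqrt{\cG}\bigr),\qquad
 |\nabla P_k|\leq C|T^\circ|,\qquad
 \Bigl|\sum_j\partial_jP_k:\partial_jX\Bigr|\leq C|T^\circ|^2.
\]
Since $\omega=R\xi+r$, every smooth function $b(\zeta,w)$ satisfies
\begin{equation}\label{eq:gradb}
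 \nabla b=\sum_k(D_kb)\,\xi_ke_k+O\bigl((|b_\zeta|+|b_w|)\sqrt{\cG}\bigr).
\end{equation}
Let $W$ be one of $P_1$, $P_n$, $R$. Differentiating $WX=XW$ gives
\[
 (\diver W)_k=\partial_kW_{kk}
 +\sum_{j\ne k}\frac{W_{kk}-W_{jj}}{\lambda_k-\lambda_j}\,T_{kjj}.
\]
The first term is the derivative of the corresponding eigenvalue of $W$. It
is zero for the projections, and $O(\delta|T^\circ|+\delta^2|T|)$ for $R$,
by~\eqref{eq:Nnear} and~\eqref{eq:Rnear}. Also $\lambda_k=l_k+O(\delta)$ and
$\partial_k\mu=\sum_{1<j<n}T_{kjj}$. Therefore
\begin{equation}\label{eq:divW}
 (\diver W)_k=\frac{c_1-c_n}{w}\,T_{k\bar k\bar k}
 +\frac{c_k}{l_k}\,\partial_k\mu+O\bigl(\delta|T^\circ|+\delta^2|T|\bigr),
\end{equation}
where $(c_1,c_n)$ is $(1,0)$, $(0,1)$ or $(1,-1)$, respectively.

Write $\equiv$ for equality up to terms obeying the second bound
in~\eqref{eq:goal}. By~\eqref{eq:sizes} and
\eqref{eq:controlled}--\eqref{eq:divW},
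\[
 -\diver R\cdot(G_w\nabla F+A\nabla z)
 \equiv-\sum_k\xi_kH_k\Bigl(\frac2wT_{k\bar k\bar k}
 +\frac{\nu_k}{l_k}\partial_k\mu\Bigr).
\]
Here $\tilde m'=I-P_1-P_n$, so $\kappa\tilde m'\nabla G_\zeta\cdot\nabla F\equiv0$,
and
\[
 -\kappa G_\zeta\diver\tilde m'\cdot\nabla F
 +\kappa\nabla A\cdot R\nabla\tilde m
 \equiv\sum_k\kappa J_k\,\xi_k\,\partial_k\mu.
\]
Finally, the vector $\nabla\lambda_k-P_k\nabla z$ has $k$th component
$-T_{k\bar k\bar k}-\partial_k\mu$, and $j$th component $T_{jkk}$ for $j\ne k$.
It is thus $O(|T^\circ|)$, and
\begin{align*}
 \cN[\alpha_1]
 &\equiv\sum_k\bigl[\nabla b_k\cdot(\nabla\lambda_k-P_k\nabla z)
 -b_k\diver P_k\cdot\nabla z\bigr]\\
 &\equiv-\sum_k\xi_k\Bigl[
 \Bigl(D_k(b_k-b_{\bar k})+\frac{b_1-b_n}{w}\Bigr)T_{k\bar k\bar k}
 +\Bigl(D_kb_k+\frac{b_k}{l_k}\Bigr)\partial_k\mu\Bigr].
\end{align*}
Adding the three contributions and recalling~\eqref{eq:residuals}, we get
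\[
 \cL\equiv-\sum_k\xi_k\bigl(\rho_kT_{k\bar k\bar k}+\rho_k^*\partial_k\mu\bigr).
\]
The term $k=n$ vanishes by~\eqref{eq:transport}. The term $k=1$ is bounded by
$Cps^{p-2}\sqrt{\cG}\,|T^\circ|$, by~\eqref{eq:rho1} and~\eqref{eq:controlled}.
This proves~\eqref{eq:goal}.
\end{proof}

For a function $f$ on $\T=\R^n/\mathbb Z^n$ with mean $\bar f$, put
\[
 \cR f=\frac{\bar f}{n}I+D^2\Delta^{-1}(f-\bar f),
 \qquad\text{so that }\tr\cR f=f.
\]

\begin{proposition}\label{prop:remainder}
If $p$ is sufficiently large in terms of $n$, then for all $f\in L^p(\T)$ and
$a\geq0$,
\begin{equation}\label{eq:remainder}
 \int_\T(|\cR f|+a)^p+\Bigl(\frac p{10}\|f\|_{2n}\Bigr)^p
 \leq\gamma_p^p\int_\T|f|^p+(Ca)^p.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may take $f$ smooth and $a>0$. Write
$\cR f=\bar X+D^2\phi_0$, with $\bar X=\bar fI/n$ and $\phi_0$ periodic. We solve
\[
 \partial_\tau\phi=F(\bar X+D^2\phi)-F(\bar X)
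 =:\Delta\phi+\mathcal E(D^2\phi),\qquad \phi(0)=\phi_0.
\]
Here $\mathcal E(0)=0$, and $\mathcal E$ has Lipschitz constant at most
$C(\eps+1/p)$. For $Y=D^2\phi$ the equation reads
\[
 Y=e^{\tau\Delta}D^2\phi_0
 +D^2\int_0^\tau e^{(\tau-\sigma)\Delta}\mathcal E(Y(\sigma))\,d\sigma.
\]
By the parabolic Calder\'on--Zygmund estimate, for small $\eps$ the right side
is a contraction with constant $\frac12$ in both $L^2$ and $L^{n+3}$ of
$\T\times(0,\infty)$. This gives a solution. Comparing it with its spatial
translates shows that $\nabla Y$ belongs to both spaces, and that
\[
 \int_0^\infty\!\!\int_\T|\nabla Y|^2
 \leq4\int_0^\infty\!\!\int_\T|\nabla e^{\tau\Delta}D^2\phi_0|^2
 \leq2\|f\|_2^2.
\]
Thus $\nabla\phi$ solves a heat equation with right side in $L^{n+3}$, and $Y$ is
H\"older continuous up to $\tau=0$. By Schauder theory it is smooth for
$\tau>0$; see~\cite{LSU} for these linear estimates. Along some sequence
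$\tau_j\to\infty$, $Y(\tau_j)$ tends to zero in $W^{1,n+3}(\T)$, hence uniformly.

For $X=\bar X+Y$, Lemma~\ref{lem:dissipation} gives
\[
 \frac d{d\tau}\int_\T U(X)=-\int_\T\diver U'\cdot\nabla F
 =\int_\T\cQ\geq-(Ca)^{p-2}\int_\T|\nabla Y|^2.
\]
Consequently
\[
 \int_\T U(\cR f)\leq U(\bar X)+2(Ca)^{p-2}\|f\|_2^2\leq C^p(a+\|f\|_2)^p.
\]
Let $f^\sharp=f$ where $q|f|\geq4(|\cR f|+a)$, and $f^\sharp=0$ elsewhere.
By Lemma~\ref{lem:majorant},
\begin{equation}\label{eq:almost}
 \int_\T\Bigl(|\cR f|+\frac a3\Bigr)^p+\frac14\gamma_p^p\|f^\sharp\|_p^p
 \leq\gamma_p^p\|f\|_p^p+(Ca)^p+(C\|f\|_{2n})^p.
\end{equation}
Now $|f|\leq4(|\cR f|+a)/q+|f^\sharp|$ and $\|\cR f\|_{2n}\leq C\|f\|_{2n}$.
For large $p$ this gives $\|f\|_{2n}\leq8a/q+2\|f^\sharp\|_p$. Since
$\gamma_p\geq q/\sqrt2$,
\[
 \Bigl(\frac q8\|f\|_{2n}\Bigr)^p
 \leq(2a)^p+\frac14\gamma_p^p\|f^\sharp\|_p^p.
\]
Insert this in~\eqref{eq:almost}, absorb the last term there, and replace $a$
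by $3a$.
\end{proof}

\section{Localisation and the exact constant}

\begin{proposition}\label{prop:upper}
There is $K=K(n)$ with the following property. If $\Omega$ is a bounded domain,
$p\geq K$ and $\Lambda_p(\Omega)\leq p/K$, then every nonzero $f\in L^p_0(\Omega)$
is the divergence of some $v\in W^{1,p}_0(\Omega;\R^n)$ with
$\|\nabla v\|_p<\gamma_p\|f\|_p$.
\end{proposition}

\begin{proof}
Take a Whitney covering by open cubes $Q_i\Subset\Omega$, whose sides $\ell_i$
are comparable to $d$ on $Q_i$. Write $j\sim i$ if $Q_j$ meets $Q_i$; each $i$
has at most $C$ such neighbours. Let $(\theta_i)$ be a smooth partition of unity
with $|\nabla\theta_i|\leq C/\ell_i$ and $\supp\theta_i\subset Q_i$ at distance
at least $2c\ell_i$ from $\partial Q_i$. Put
\[
 f_i=\theta_if,\qquad
 M_i=\Bigl(\frac1{|Q_i|}\int|f_i|^{2n}\Bigr)^{1/(2n)},\qquad
 \cM=\Bigl(\sum_iM_i^p|Q_i|\Bigr)^{1/p}.
\]
Then $0<\cM\leq\|f\|_p$.

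Let $\Gamma$ be the fundamental solution of $\Delta$, and write
$\cK f_i=D^2(\Gamma*f_i)$. Let $g_i$ be the convolution of $f_i$ with a standard
radial mollifier of radius $c\ell_i$, and let $u_i=\Gamma*(f_i-g_i)$. By the mean
value property, $u_i\in W^{2,p}$ has compact support in $Q_i$. Moreover,
\[
 |g_i|+\ell_i|\nabla g_i|+|D^2u_i-\cK f_i|\leq CM_i.
\]
The smooth function $g=\sum g_i$ has mean zero, and $\|g\|_p\leq C\cM$.

We split $g$ into local pieces of mean zero, by a variant of the
decomposition of Dur\'an, Muschietti, Russ and Tchamitchian~\cite{DMRT}.
By~\eqref{eq:poincare} and the Hahn--Banach theorem, there is a vector field
$h$ with $\|h/d\|_p\leq\Lambda_p\|g\|_p$ and $\int g\pi=\int h\cdot\nabla\pi$ for
all $\pi\in C_c^\infty(\Omega)$. The numbers
\[
 c_{ij}=\int h\cdot(\theta_j\nabla\theta_i-\theta_i\nabla\theta_j)
\]
satisfy $c_{ij}=-c_{ji}$ and $\sum_jc_{ij}=\int\theta_ig$. If $c_{ij}\ne0$, then
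$Q_i\cap Q_j$ contains a ball of radius comparable to $\ell_i$. Let
$\beta_{ij}=\beta_{ji}$ be a standard bump function of integral one in this ball.
Then
\[
 \tilde g_i=\theta_ig-\sum_jc_{ij}\beta_{ij}\in C_c^\infty(Q_i)
\]
has mean zero, $\sum\tilde g_i=g$, and
\[
 |\tilde g_i|+\ell_i|\nabla\tilde g_i|\leq CB_i,\qquad
 B_i=\sum_{j\sim i}M_j+\frac1{|Q_i|}\int_{Q_i}\frac{|h|}d.
\]
Integration in one variable at a time gives $v_i\in C_c^\infty(Q_i;\R^n)$ with
$\diver v_i=\tilde g_i$ and $|\nabla v_i|\leq CB_i$. Set
\[
 v=\sum_i(\nabla u_i+v_i).
\]
By bounded overlap the series converges in $W^{1,p}_0(\Omega;\R^n)$, and
$\diver v=f$.

To estimate $v$ without loss, use a second family of cutoffs,
\[
 \eta_i=\theta_i\Bigl(\sum_j\theta_j^p\Bigr)^{-1/p}.
\]
These satisfy $\sum\eta_i^p=1$, $\theta_i\leq\eta_i\leq1$ and
$|\nabla\eta_i|\leq C/\ell_i$, uniformly in $p$. For $j\sim i$ and almost every
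$x\in Q_i$, H\"older's inequality gives
\[
 |\eta_i\cK f_j-\cK(\eta_if_j)|(x)
 \leq\frac C{\ell_i}\int\frac{|f_j(y)|}{|x-y|^{n-1}}\,dy\leq CM_j.
\]
Let $\cR_i$ be the operator $\cR$ on the torus obtained from the concentric cube
$3Q_i$. The periodic Green function differs from $\Gamma$ by a function that is
smooth on $[-\ell_i,\ell_i]^n$. Thus, on $Q_i$,
\[
 |\cK(\eta_if)-\cR_i(\eta_if)|\leq\frac C{|Q_i|}\int_{Q_i}|f|\leq CB_i.
\]
Since $\sum_{j\sim i}\eta_if_j=\eta_if$, these estimates combine to give
\[
 \eta_i|\nabla v|\leq|\cR_i(\eta_if)|+a_i\quad\text{on }Q_i,
 \qquad a_i=C\sum_{j\sim i}B_j.
\]
Apply Proposition~\ref{prop:remainder}, rescaled, to $\eta_if$. As
$|\eta_if|\geq|f_i|$,
\[
 \int\eta_i^p|\nabla v|^p+(cpM_i)^p|Q_i|
 \leq\gamma_p^p\int\eta_i^p|f|^p+(Ca_i)^p|Q_i|.
\]
We have $\sum a_i^p|Q_i|\leq\bigl(C(1+\Lambda_p)\cM\bigr)^p$, so summation yields
\[
 \|\nabla v\|_p^p+\bigl[(cp)^p-C^p(1+\Lambda_p)^p\bigr]\cM^p
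 \leq\gamma_p^p\|f\|_p^p.
\]
The bracket is positive if $K$ is large enough.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $p>2$. We use a staircase laminate, as in~\cite{Fa,BSV}. Suppose that a
probability measure $\nu$ on diagonal $2\times2$ matrices is obtained from the
point mass at $0$ by finitely many splittings of an atom along a rank-one
segment, each preserving mass and barycentre. Then $\nu$ is a weak limit of the
distributions of uniformly bounded Hessians of functions
$\phi\in C_c^\infty((0,1)^2)$; see~\cite{BSV}.

Extend such a function $\phi$ periodically, and regard it as independent of
$x_3,\dots,x_n$. For $k\in\R$, put $\pi=k\Delta\phi$ and
$H=\pi I_2-\cof D^2\phi$, a $2\times2$ block completed by zeros. Then
$\diver H=\nabla\pi$, so $\int\pi\diver v=\int H:\nabla v$ for every
$v\in W^{1,p}_0(\Omega;\R^n)$. By duality,
\[
 \inf_c\|\pi-c\|_{L^{p'}(\Omega)}\leq\CB(\Omega)^{1/2}\|H\|_{L^{p'}(\Omega)}.
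\]
The same holds after rescaling the period. Let the period tend to zero, and
then pass to $\nu$. If $\nu$ is invariant under $X\mapsto-X$, the best $c$ is
zero, and we obtain
\begin{equation}\label{eq:dual}
 \|k\tr X\|_{L^{p'}(\nu)}
 \leq\CB(\Omega)^{1/2}\,\|k(\tr X)I_2-\cof X\|_{L^{p'}(\nu)}.
\end{equation}

Write diagonal matrices as pairs. For $\beta>1$ close to $1$, put
$\rho=(\beta-\beta^{p'-1})/(\beta^{p'}-1)\in(0,1)$. Begin with equal masses at
$(\pm1,\pm1)$. Split each atom $(x,-x)$ into $(x,\rho x)$ and $(x,-\beta x)$, and
split the latter into $(-\rho\beta x,-\beta x)$ and $(\beta x,-\beta x)$. The last
atom receives the fraction
\[
 \frac{1+\rho}{\beta+\rho}\cdot\frac{1+\rho\beta}{\beta(1+\rho)}=\beta^{-p'}
\]
of the mass. Under iteration, each step therefore deposits the same positive
$p'$th moment on multiples of $(1,\rho)$ and $(\rho,1)$, while the $p'$th moment of
the remaining atoms stays fixed. Take $k=(1+\rho^2)/(1+\rho)^2$. On the deposited
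atoms,
\[
 \frac{|k\tr X|^2}{|k(\tr X)I_2-\cof X|^2}=\frac{1+\rho^2}{(1-\rho)^2}.
\]
Letting the number of steps tend to infinity in~\eqref{eq:dual} shows that
$\CB(\Omega)$ is at least this number. As $\beta\downarrow1$, we have
$\rho\to1-2/p$, and the number tends to $\gamma_p^2$.
\end{proof}

\begin{proof}[Proof of the remaining assertions in Theorem~\ref{thm:main}]
The first implication in~\eqref{eq:criterion} follows from
Proposition~\ref{prop:upper} and the lower bound. For the second we use Hardy's
inequality
\[
 \|v/d\|_p\leq\frac p{p-n}\|\nabla v\|_p,\qquad v\in W^{1,p}_0(\Omega),
\]
which holds on every bounded open set when $p>n$~\cite{Av}. Together with
$\int\pi\diver v=-\int v\cdot\nabla\pi$ and duality, it gives
$\Lambda_p\leq\frac p{p-n}\CB^{1/2}$. If $\CB=\gamma_p^2$ and $p\geq4n$, the right
side is at most $p$.

On a bounded John domain, the constant $\Lambda_\infty$ in~\eqref{eq:poincare},
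corresponding to $p'=1$, is bounded in terms of $n$ and the John constant;
see~\cite{HS,DRS}. Indeed, each Whitney cube $Q_i$ is joined to a fixed cube by
a chain of overlapping Whitney cubes $Q_j$ with $Q_i\subset C_\Omega Q_j$. One
sums the local $L^1$ Poincar\'e inequalities along the chains and reverses the
order of summation. If $\pi$ has median zero, so does $|\pi|^{p'-1}\pi$. Hence
\[
 \int|\pi|^{p'}\leq p'\Lambda_\infty\int d\,|\pi|^{p'-1}|\nabla\pi|,
\]
and H\"older's inequality gives $\Lambda_p\leq2\Lambda_\infty$ for $p\geq2$.
Thus~\eqref{eq:exact} holds with $p_0=K\max\{1,2\Lambda_\infty\}$.

Finally, let $\Omega$ be convex, with diameter $D$ and inradius $\varrho$. By John's
ellipsoid theorem, a translate of $\Omega$ is $L\Omega'$, where $L$ is linear and
$B_1\subset\Omega'\subset B_n$. A change of variables gives
\[
 \Lambda_\infty(\Omega)\leq\|L\|\,\|L^{-1}\|\,\Lambda_\infty(\Omega')
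 \leq CD/\varrho.
\]
Testing~\eqref{eq:poincare} with the coordinate along the longest axis of $LB_1$
gives $\Lambda_p\geq cD/\varrho$. By~\eqref{eq:criterion}, the least admissible
$p_0$ lies between $cD/\varrho$ and $CD/\varrho$.
\end{proof}

\begin{remark}[The Ne\v{c}as inequality]
Give $W^{-1,p'}(\Omega;\R^n)$ the norm dual to $\|\nabla v\|_p$. By duality,
Theorem~\ref{thm:main} says that on every bounded John domain
\[
 \inf_{c\in\R}\|\pi-c\|_{p'}\leq\gamma_p\|\nabla\pi\|_{W^{-1,p'}},
 \qquad \pi\in L^{p'}(\Omega),
\]
for all $p'$ sufficiently close to $1$, and that $\gamma_p$ cannot be lowered.
Equivalently, the inf-sup constant of the divergence on
$W^{1,p}_0\times(L^{p'}/\R)$ equals $1/\gamma_p$.
\end{remark}

\begin{remark}[Non-attainment and an optimal linear operator]
For $p=2$, the supremum in~\eqref{eq:definition} is attained on smooth
domains~\cite{GGS,Wh}. For large $p$ it is not attained on any John domain,
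since the inequality in Proposition~\ref{prop:upper} is strict.

On such a domain, one linear right inverse of the divergence has norm $\gamma_p$
for all large $p$ simultaneously. To see this, transport each mass
$\int\theta_ig$ along the chain of $Q_i$, and let $c_{ij}$ be the resulting net
flux from $Q_i$ to $Q_j$. Then $|c_{ij}|/|Q_i|$ is bounded by a multiple of the
Hardy--Littlewood maximal function of $g$ at any point of $Q_i$. The maximal
operator is bounded uniformly for $p\geq2$, so the proof of
Proposition~\ref{prop:upper} applies. With this choice, $v$ is linear in $f$ and
independent of $p$.
\end{remark}

\end{document}
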